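\documentclass[fleqn,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\ve}[1]{{\mathbf #1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title{Siegel's Lemma and a Theorem of Archimedes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Aliev proved that a non-zero integral linear form in $n\ge 5$
variables, with coefficient vector $\ve a$, vanishes at $n-1$
linearly independent integer points whose maximum norms have product
less than $\|\ve a\|/\sigma_n$, where
$\sigma_n=\frac2\pi\int_0^\infty(\sin t/t)^n\,dt$. We give a short
proof, valid for all $n\ge 3$. Minkowski's theorem on successive
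minima is retained. Busemann's theorem, the monotonicity of
$\sigma_n$ and the induction on the dimension are all replaced by
computing one probability in two ways, using Archimedes' formula for
the area of a spherical zone.

\bigskip
\noindent{\bf Keywords:} Siegel's lemma, sinc integrals, random unit
vectors, successive minima

\bigskip
\noindent{\bf 2020 MS Classification:} 11H06, 52A40, 60E15

\section{Introduction}

Fix a non-zero vector $\ve a=(a_1,\ldots,a_n)\in\Z^n$ and put
$L(\ve x)=a_1x_1+\cdots+a_nx_n$. We write $\|\cdot\|$ for the maximum
norm and $|\cdot|$ for the Euclidean norm. Denote by $c_n$ the least
constant for which every such form has an integral zero $\ve x$ with
$0<\|\ve x\|^{n-1}\le c_n\|\ve a\|$. One has $c_2=1$, $c_3=4/3$ and
$c_4=27/19$ (see \cite{AH,Sch}), and the Bombieri--Vaaler version of
Siegel's lemma \cite{BV} gives $c_n\le\sqrt n$. Aliev \cite{Al}
obtained the asymptotically better bound
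$c_n\le\sigma_n^{-1}\sim\sqrt{\pi n/6}$, where
\[
\sigma_n=\frac2\pi\int_0^\infty\left(\frac{\sin t}{t}\right)^n dt\,.
\]
It is a consequence of the following theorem, which he stated for
$n\ge5$. Our purpose is to simplify its proof.

\begin{theo}
Let $n\ge3$ and $\ve a\in\Z^n\setminus\{\ve 0\}$. Then the equation
$L(\ve x)=0$ has linearly independent solutions
$\ve x_1,\ldots,\ve x_{n-1}\in\Z^n$ with
\begin{equation}\label{product}
\|\ve x_1\|\cdots\|\ve x_{n-1}\|<\frac{\|\ve a\|}{\sigma_n}\,.
\end{equation}
\end{theo}

As in \cite{BV} and \cite{Al}, Minkowski's theorem on successive
minima reduces the problem to a lower bound for a volume. Here that
bound is an inequality between sinc integrals (Corollary
\ref{comparison} below), and it is the main step.

Two approaches to this step are known. Aliev uses Busemann's theorem
on the convexity of intersection bodies. This quickly gives the
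non-strict inequality (\cite{Al}, Remark 3). For the strict one he
adds an induction on $n$, a construction in a plane, and the
inequality $\sigma_{n+1}<\sigma_n$, extracted from \cite{BB}. The
second approach is elementary. One shows by induction that
convolutions of indicator functions of symmetric intervals are
non-increasing on $[0,\infty)$ (see \cite{BB}, or the proof of Lemma
3 in \cite{TT}), and then compares their averages over different
intervals. This idea goes back to Birnbaum \cite{Bi}. The resulting
non-strict inequality for sinc integrals is Theorem 3 of Baillie,
Borwein and Borwein \cite{BBB}. Strictness again calls for a further
argument.

We need no induction and no information on the shape of an
intersection body or of a convolution. The inequality and its
strictness are both read off from a single identity, Lemma
\ref{twoways}. Apart from Minkowski's theorem, the proof uses only
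Fourier inversion and the area of a spherical zone.

The identity itself should not be regarded as new. The device of
lifting uniform random variables to the sphere in $\R^3$ is taken
from K\"onig and Kwapie\'n \cite{KKw} and from K\"onig and Koldobsky
\cite{KKo}, who expressed the volume of a cube section as a negative
moment of a sum of random vectors. Their formula and Newton's shell
theorem together imply Lemma \ref{twoways}, and computations of this
kind appear in work on Ball's cube slicing inequality \cite{CKT,CNT}.
Our contribution is to observe that the identity, which we derive
directly, does all the work needed for (\ref{product}).

The theorem was applied in \cite{Al}, following an observation of
Schinzel, to the Erd\H os--Moser problem. Call a finite set of
integers {\em sum-distinct} if different subsets have different sums.

\begin{coro}[Aliev]\label{lower}
If $n\ge3$ and the integers $0<a_1<\cdots<a_n$ form a sum-distinct
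set, then $a_n>\sigma_n2^{n-1}$.
\end{coro}

\noindent{\bf Remark 1}
\begin{enumerate}
\item[(1)] The theorem does not extend to $n=2$. Indeed $\sigma_2=1$,
so (\ref{product}) fails for $\ve a=(1,1)$.
\item[(2)] Corollary \ref{lower} has since been improved. Dubroff,
Fox and Xu \cite{DFX} showed that
$a_n\ge\binom{n}{\lfloor n/2\rfloor}$, and a recent preprint of
Chakraborty \cite{Ch} gains a further constant factor for large $n$.
\end{enumerate}

\section{Slabs of the cube and sinc integrals}

Put $\sinc t=\sin t/t$, with $\sinc0=1$. Let $B$ be the set of vectors
in $[0,\infty)^n$ with at least two positive coordinates, and for
$\ve b\in B$ define
\[
I(\ve b)=\frac2\pi\int_0^\infty\prod_{j=1}^n\sinc(b_jt)\,dt\,.
\]
If $b_i,b_l>0$ and $i\ne l$, the integrand is dominated by the
integrable function $\min\{1,(b_ib_lt^2)^{-1}\}$. Note that
$I(1,\ldots,1)=\sigma_n$ and that $I(c\,\ve b)=I(\ve b)/c$ for $c>0$.

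Let $U_1,\ldots,U_n$ be independent random variables, uniform on
$[-1,1]$. The following formula for the relative volume of a slab in
a cube is classical (see \cite{Po,Ba}).

\begin{lemma}\label{slab}
If $\ve b\in B$ and $b_k>0$, then
\[
\Prob\Bigl(\,\Bigl|\sum_{j\ne k}b_jU_j\Bigr|\le b_k\Bigr)
=b_k\,I(\ve b)\,.
\]
\end{lemma}

\begin{proof}
Put $X=\sum_{j\ne k}b_jU_j$. The sum $X+b_kU_k$ has the density
$p(s)=\Prob(|X-s|\le b_k)/(2b_k)$, which is continuous because $X$
has no atoms. Its characteristic function $\prod_j\sinc(b_jt)$ is
even and integrable, so Fourier inversion gives $p(0)=I(\ve b)/2$.
\end{proof}

\section{An application of the theorem of Archimedes}

Let $\xi_1,\ldots,\xi_n$ be independent random vectors, uniform on
the unit sphere in $\R^3$. By the theorem of Archimedes, a zone of
height $h$ on this sphere has area $2\pi h$. Equivalently, for each
fixed $\ve z\in\R^3$ the inner product $\langle\ve z,\xi_j\rangle$ is
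uniform on $[-|\ve z|,|\ve z|]$.

\begin{lemma}\label{twoways}
Let $\ve b\in B$, $1\le k\le n$ and $Y=\sum_{j\ne k}b_j\xi_j$. Then
\[
I(\ve b)=\E\,\frac1{\max\{b_k,|Y|\}}\,.
\]
\end{lemma}

\begin{proof}
Suppose that $b_k>0$, and consider the event
$|\langle Y,\xi_k\rangle|\le b_k$. Given $\xi_k$, the variables
$\langle\xi_j,\xi_k\rangle$, $j\ne k$, are independent and uniform on
$[-1,1]$, so the event has probability $b_kI(\ve b)$ by Lemma
\ref{slab}. Given $Y$, the variable $\langle Y,\xi_k\rangle$ is
uniform on $[-|Y|,|Y|]$, so the event has conditional probability
$b_k/\max\{b_k,|Y|\}$. Take the expectation and divide by $b_k$.

The case $b_k=0$ follows on letting $b_k\downarrow0$, by dominated
convergence on the left and monotone convergence on the right.
\end{proof}

\begin{coro}\label{comparison}
If $n\ge3$ and the coordinates of $\ve b\in B$ are not all equal,
then $I(\ve b)>\sigma_n/\|\ve b\|$.
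\end{coro}

\begin{proof}
Scale and reorder so that $b_1<\|\ve b\|=1$. In Lemma \ref{twoways}
the vector $Y$ does not involve $b_k$, so $I$ is non-increasing in
each coordinate. Hence, with $R=|\xi_2+\cdots+\xi_n|$,
\[
I(\ve b)\ge I(b_1,1,\ldots,1)=\E\,\frac1{\max\{b_1,R\}}
>\E\,\frac1{\max\{1,R\}}=\sigma_n\,.
\]
The strict inequality holds because $\Prob(R<1)>0$. Indeed, $R$ is a
continuous function of $n-1\ge2$ unit vectors, and it vanishes when
they are equally spaced on a great circle.
\end{proof}

\section{Proof of the theorem}

We use Minkowski's theorem on successive minima (\cite{GL}, Chapter
2) in this form: if $N$ is a norm on $\R^d$ with unit ball $K$, then
every lattice $\Lambda\subset\R^d$ of rank $d$ contains linearly
independent vectors $\ve y_1,\ldots,\ve y_d$ with
$N(\ve y_1)\cdots N(\ve y_d)\le2^d\det\Lambda/\vol K$.

After permuting the variables and changing their signs, we have
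$0\le a_j\le a_n=\|\ve a\|$ for all $j$. The map
\[
T(\ve y)=\Bigl(y_1,\ldots,y_{n-1},\,
-\frac1{a_n}\sum_{j<n}a_jy_j\Bigr)
\]
is a linear isomorphism of $\R^{n-1}$ onto the hyperplane $L=0$.

If every $a_j$ is $0$ or $a_n$, then $T$ sends the standard basis to
integer vectors of maximum norm $1$. They satisfy (\ref{product}),
since $\sigma_n=\Prob(|U_1+\cdots+U_{n-1}|\le1)<1$ by Lemma
\ref{slab}.

Otherwise $\ve a$ satisfies the hypotheses of Corollary
\ref{comparison}. Let $\Lambda$ be the kernel of the homomorphism
$\Z^{n-1}\to\Z/a_n\Z$ given by $\ve y\mapsto\sum_{j<n}a_jy_j$. Then
$\det\Lambda=[\Z^{n-1}:\Lambda]\le a_n$ and $T(\Lambda)\subset\Z^n$.
The norm $N(\ve y)=\|T(\ve y)\|$ has the unit ball
\[
K=\Bigl\{\ve y\in[-1,1]^{n-1}:
\Bigl|\sum_{j<n}a_jy_j\Bigr|\le a_n\Bigr\}\,,
\]
and $\vol K=2^{n-1}a_nI(\ve a)$ by Lemma \ref{slab}. Take
$\ve y_1,\ldots,\ve y_{n-1}\in\Lambda$ from Minkowski's theorem. The
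vectors $\ve x_i=T(\ve y_i)$ are linearly independent integral zeros
of $L$, and Corollary \ref{comparison} gives
\[
\|\ve x_1\|\cdots\|\ve x_{n-1}\|
\le\frac{2^{n-1}\det\Lambda}{\vol K}
\le\frac1{I(\ve a)}<\frac{\|\ve a\|}{\sigma_n}\,,
\]
which is (\ref{product}). \qed

\section{Proof of Corollary \ref{lower}}

A non-zero solution of $L(\ve x)=0$ with entries in $\{-1,0,1\}$
would give two different subsets of $\{a_1,\ldots,a_n\}$ with the
same sum. So each factor on the left of (\ref{product}) is at least
$2$, and $2^{n-1}<a_n/\sigma_n$. \qed

\end{document}
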